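\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{A Greedy Proof of the Das--Lee--Sudakov Theorem\\ on Rainbow Even Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
A cycle in an edge-colored graph is rainbow if it repeats no color. Das, Lee and Sudakov showed that, under any proper edge-coloring, $C(\varepsilon) n^{1+\varepsilon}$ edges on $n$ vertices force a rainbow even cycle of length at most $2 \left\lceil \frac{\ln 4 - \ln \varepsilon}{\ln (1+\varepsilon)} \right\rceil$. We give a short, self-contained proof of this theorem, with an explicit constant. The proof chooses a maximal family of rainbow walks and counts the edges spanned by their endpoints. It uses no probability, regularization, homomorphism inequalities or eigenvalues.
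\end{abstract}

\section{Introduction}

An edge-coloring is \emph{proper} if edges that meet have different colors, and a subgraph is \emph{rainbow} if no color occurs in it twice. Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV} defined the rainbow Tur\'an number $\mathrm{ex}^{\ast}(n,H)$ to be the largest size of an $n$-vertex graph that can be properly edge-colored without creating a rainbow $H$. This note gives an elementary way of finding short rainbow even cycles.

\subsection{Background}

In an uncolored graph, short cycles are easy to find. If there are none, then the balls of small radius around a vertex span few edges. When the minimum degree is large, each ball must therefore be much bigger than the previous one, and the graph soon runs out of vertices.

This reasoning breaks down when only rainbow cycles are forbidden. Many paths from the center may share a color, and their endpoints can then span a dense graph. We will see that it can be repaired by deleting a few well-chosen colors.

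\subsection{Known Results}

It was shown in \cite{KMSV} that $\mathrm{ex}^{\ast}(n,C_{2k}) = \Omega(n^{1+1/k})$, and that this is tight for $k = 2,3$. Das, Lee and Sudakov \cite{DLS} gave the first upper bound with exponent tending to $1$; their main result is Theorem \ref{thm:main} below. They grow a tree in which every color must remain rare at every level, using a dyadic decomposition and three random choices, each controlled by concentration inequalities.

Janzer \cite{Jan} later proved the tight bound $\mathrm{ex}^{\ast}(n,C_{2k}) = O(n^{1+1/k})$ by counting closed walks in an almost regular subgraph. His method was simplified by Kim, Lee, Liu and Tran \cite{KLLT} and by Janzer and Sudakov \cite{JS}. Their arguments, run with $k$ fixed, are the simplest earlier proofs of Theorem \ref{thm:main} that we know. One first compensates for unequal degrees, by splitting vertices or by weighting the walks. A system of Cauchy--Schwarz inequalities then shows that a color is most often repeated on consecutive edges of a closed walk. This leads to an upper bound on the count of closed walks, which is compared with a lower bound coming from Sidorenko's inequality or from eigenvalues.

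Let $f(n)$ be the corresponding extremal function when rainbow cycles of all lengths are forbidden. The hypercube gives $f(n) = \Omega(n \log n)$ \cite{KMSV}. Following \cite{DLS, Jan, Tom, KLLT, JS}, Alon, Buci\'c, Sauermann, Zakharov and Zamir \cite{ABSZZ} proved that $f(n) = O(n \log n \log \log n)$. Lin \cite{Lin} recently found a short proof of this using the Russo--Margulis formula, but it does not bound the length of the cycle.

\subsection{Our Results}

We give a new proof of the following theorem.

\begin{THM}[Das, Lee and Sudakov \cite{DLS}] \label{thm:main}
Let $\varepsilon > 0$ and $k = \left\lceil \frac{\ln 4 - \ln \varepsilon}{\ln (1+\varepsilon)} \right\rceil$. For a suitable constant $C(\varepsilon)$, if an $n$-vertex graph has at least $C(\varepsilon) n^{1+\varepsilon}$ edges, then each of its proper edge-colorings has a rainbow even cycle of length at most $2k$.
\end{THM}

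The proof stays close to the uncolored argument. Its one extra step is a greedy choice of walks, and unequal degrees need no treatment. The counting proofs above give the better value $k = \lceil 1/\varepsilon \rceil$, which we do not recover.

Several of our ingredients come from earlier work. From \cite{DLS} we take the use of a graph with no denser subgraph (called $\alpha$-maximal by Tomon \cite{Tom}), the sets of vertices whose paths use a given color, and the form of the final recursion. Taking a maximal family of paths in which nothing is overused is an idea of Letzter \cite[Lemma 5]{Let}. Jiang, Letzter, Methuku and Yepremyan \cite[Section 3]{JLMY} applied it to rainbow paths in expanders. Our lower bound on the number of edges in a ball is as in Jiang, Methuku and Yepremyan \cite{JMY}.

What we add is the observation that such a maximal family makes the \emph{whole} rainbow ball sparse once its popular colors are deleted. We can then work from radius $k$ down to radius $0$, choosing the walks afresh each time. No tree has to be maintained, which removes the main technical burden of \cite{DLS}.

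\subsection{Outline and Notation}

Section 2 records two standard facts. In Section 3 we derive Theorem \ref{thm:main} from a proposition about rainbow balls, which is proved in Section 4. We close with some remarks in Section 5.

Graphs are finite and simple, and have at least one vertex. We write $e(X)$ for the number of edges spanned by a vertex set $X$. A walk is \emph{rainbow} if no two of its steps have the same color. Given a root $v_0$ in an edge-colored graph $H$, the \emph{rainbow ball} $B_i(H)$ is the set of vertices that can be reached from $v_0$ by a rainbow walk in $H$ of length at most $i$. In particular, $B_0(H) = \{v_0\}$. To \emph{delete a color} is to remove all edges of that color, keeping every vertex. In a proper coloring, this lowers each degree by at most one.

\section{Preliminary Lemmas}

The first lemma selects the subgraph in which we will work.

\begin{LEMMA} \label{lem:dense}
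Let $\varepsilon, C > 0$. Any graph with $n_0$ vertices and at least $C n_0^{1+\varepsilon}$ edges has a bipartite subgraph $G$, on $n \ge 2$ vertices, such that for some $D \ge C/2$,
\begin{enumerate}
\item[(i)] $e(X) \le D|X|^{1+\varepsilon}$ for every $X \subseteq V(G)$, and
\item[(ii)] $G$ has minimum degree at least $Dn^{\varepsilon}$.
\end{enumerate}
\end{LEMMA}

\begin{proof}
Choose a bipartite subgraph $G$ maximizing $D = |E(G)|/|V(G)|^{1+\varepsilon}$. A maximum cut contains at least half of the edges, so $D \ge C/2$, and in particular $n \ge 2$. Maximality gives (i). Applying (i) to $V(G) \setminus \{v\}$ shows that any vertex $v$ has degree at least $Dn^{1+\varepsilon} - D(n-1)^{1+\varepsilon} \ge Dn^{\varepsilon}$.
\end{proof}

The second lemma lets us ignore repeated vertices.

\begin{LEMMA} \label{lem:walk}
A closed rainbow walk of length $\ell \ge 1$ contains a rainbow cycle of length at most $\ell$.
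\end{LEMMA}

\begin{proof}
The walk repeats no edge, so its $\ell$ edges form a rainbow graph with all degrees even. Such a graph contains a cycle.
\end{proof}

\section{Proof of the Main Theorem}

We will bound the number of edges in a rainbow ball from both sides. The lower bound comes from the minimum degree. The upper bound is the following proposition, which we prove in the next section.

\begin{PROP} \label{prop:key}
Let $0 < \varepsilon < 1$ and $D, m \ge 1$ be reals, and let $1 \le i \le k$ be integers. Let $H$ be a properly edge-colored graph with root $v_0$ and no rainbow cycle of length at most $2k+1$, in which $e(X) \le D|X|^{1+\varepsilon}$ for all $X \subseteq V(H)$. Put $b = |B_i(H)|$. Then by deleting at most $kb/m$ colors we can obtain a graph $H'$ in which $B_i(H')$ spans at most $3kDbm^{\varepsilon}$ edges.
\end{PROP}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\varepsilon \ge 1$ the statement is vacuous with $C(\varepsilon) = 1$. So let $\varepsilon < 1$, set
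\[ C(\varepsilon) = 8k^2 (12k)^{1/\varepsilon}, \]
and suppose there is a counterexample. Pass to the subgraph $G$ given by Lemma \ref{lem:dense}, and let $n$ now denote its order. We have $D \ge 4k^2(12k)^{1/\varepsilon}$, and the minimum degree of $G$ is at least $d = Dn^{\varepsilon} \ge 4k$. Being bipartite, $G$ has no rainbow cycle of length at most $2k+1$. Fix any root $v_0$.

We define spanning subgraphs $G = G_k \supseteq G_{k-1} \supseteq \dots \supseteq G_0$, each obtained from the previous one by deleting at most $\frac{d}{4k}$ colors. All of them will thus have minimum degree at least $\frac{3d}{4}$. Write $b_i = |B_i(G_i)|$. Given $G_i$ with $i \ge 1$, let $m_i = 4k^2 b_i/d$. Since $B_i(G_i)$ contains the neighbors of $v_0$ in $G_i$, we have $b_i \ge \frac{3d}{4}$, and so $m_i \ge 1$. Let $G_{i-1}$ be the graph given by Proposition \ref{prop:key} for $H = G_i$ and $m = m_i$. This deletes at most $kb_i/m_i = \frac{d}{4k}$ colors, as promised.

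Now work in $G_{i-1}$. For each $u \in B_{i-1}(G_{i-1})$, fix a rainbow walk of length at most $i-1$ from $v_0$ to $u$. At least $\frac{3d}{4} - k \ge \frac{d}{2}$ edges at $u$ avoid the colors of this walk, and hence have both ends in $B_i(G_{i-1})$. As $u$ varies, each edge is counted at most twice. Comparing with the bound from the proposition,
\[ \frac{d \, b_{i-1}}{4} \le e\big(B_i(G_{i-1})\big) \le 3kD b_i m_i^{\varepsilon}. \]
Substituting the values of $d$ and $m_i$, and then using the lower bound on $D$, we get
\[ b_{i-1} \le 12k \, b_i \left( \frac{4k^2 b_i}{D n^{1+\varepsilon}} \right)^{\varepsilon} \le b_i \left( \frac{b_i}{n^{1+\varepsilon}} \right)^{\varepsilon}. \]

In other words, the numbers $x_i = b_i/n^{1+\varepsilon}$ satisfy $x_{i-1} \le x_i^{1+\varepsilon}$ for $1 \le i \le k$. We have $b_0 = 1$ and $b_k \le n$, while the definition of $k$ gives $\varepsilon(1+\varepsilon)^k \ge 4$. Therefore
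\[ n^{-1-\varepsilon} = x_0 \le x_k^{(1+\varepsilon)^k} \le n^{-\varepsilon(1+\varepsilon)^k} \le n^{-4}, \]
which is impossible since $n \ge 2$ and $\varepsilon < 1$.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}

We reach as many vertices as we can without overusing any color, and then delete the colors that were used most.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $U \subseteq B_i(H)$ be a largest set for which one can choose, for each $u \in U$, a rainbow walk $W_u$ of length at most $i$ from $v_0$ to $u$, with no color appearing on more than $2m$ of these walks. Fix such walks, and for each color $c$ let
\[ X_c = \{ u \in U : c \textrm{ appears on } W_u \}. \]
Then $|X_c| \le 2m$ for all $c$, and $\sum_c |X_c| \le k|U| \le kb$. Form $H'$ by deleting every color $c$ with $|X_c| > m$. There are at most $kb/m$ such colors.

We claim that $B_i(H') \subseteq U$. Otherwise, some $u \notin U$ is reached from $v_0$ by a rainbow walk in $H'$ of length at most $i$. If we add this walk to the family, then each of its colors appears on at most $m + 1 \le 2m$ walks, contradicting the maximality of $U$.

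It remains to count the edges of $H$ inside $U$. Given such an edge $uv$, follow $W_u$, cross $uv$, and return along $W_v$. This closed walk has positive length at most $2k+1$, so by Lemma \ref{lem:walk} it repeats a color. As $W_u$ and $W_v$ are rainbow, either
\begin{enumerate}
\item[(a)] the color of $uv$ appears on $W_u$ or on $W_v$, or
\item[(b)] $u$ and $v$ both lie in $X_c$ for some color $c$.
\end{enumerate}
The coloring is proper, so at most $k$ edges at any vertex $u \in U$ have a color appearing on $W_u$. Hence at most $kb$ edges satisfy (a), and
\[ e(U) \le kb + \sum_c e(X_c) \le kb + D(2m)^{\varepsilon} \sum_c |X_c| \le 3kDbm^{\varepsilon}. \qedhere \]
\end{proof}

\section{Concluding Remarks}

The value of $k$ matters only in the last step of the proof of Theorem \ref{thm:main}, where it is enough that $\varepsilon(1+\varepsilon)^k > 1+\varepsilon$. For $0 < \varepsilon < 1$, the theorem therefore holds for every integer $k > 1 + \frac{\ln(1/\varepsilon)}{\ln(1+\varepsilon)}$.

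\medskip

Our constant satisfies $\ln C(\varepsilon) = O\left(\varepsilon^{-1} \ln (1/\varepsilon)\right)$ as $\varepsilon \to 0$, and the theorem holds for all $n$. Taking $\varepsilon = \sqrt{\ln \ln n / \ln n}$ gives
\[ f(n) \le n \exp\left( O\big(\sqrt{\ln n \ln \ln n}\big) \right). \]
This is far weaker than \cite{ABSZZ}, but it implies the bound $n \exp\left((\log n)^{1/2+\eta}\right)$, for fixed $\eta > 0$ and large $n$, announced at the end of \cite{DLS}.

\medskip

Finally, we do not know whether a greedy argument of this kind can reach the value $k = \lceil 1/\varepsilon \rceil$ given by Janzer's theorem. The extra logarithmic factor arises because the growth we can guarantee slows down as the balls approach size $n$.

\begin{thebibliography}{99}

\bibitem{ABSZZ} N. Alon, M. Buci\'c, L. Sauermann, D. Zakharov and O. Zamir, Essentially tight bounds for rainbow cycles in proper edge-colourings, arXiv:2309.04460.

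\bibitem{DLS} S. Das, C. Lee and B. Sudakov, Rainbow Tur\'an problem for even cycles, \emph{European J. Combin.} \textbf{34} (2013), 905--915.

\bibitem{Jan} O. Janzer, Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles, \emph{Israel J. Math.} \textbf{253} (2023), 813--840.

\bibitem{JS} O. Janzer and B. Sudakov, On the Tur\'an number of the hypercube, arXiv:2211.02015.

\bibitem{JLMY} T. Jiang, S. Letzter, A. Methuku and L. Yepremyan, Rainbow subdivisions of cliques, arXiv:2108.08814.

\bibitem{JMY} T. Jiang, A. Methuku and L. Yepremyan, Rainbow Tur\'an number of clique subdivisions, arXiv:2106.13803.

\bibitem{KMSV} P. Keevash, D. Mubayi, B. Sudakov and J. Verstra\"ete, Rainbow Tur\'an problems, \emph{Combin. Probab. Comput.} \textbf{16} (2007), 109--126.

\bibitem{KLLT} J. Kim, J. Lee, H. Liu and T. Tran, Rainbow cycles in properly edge-colored graphs, \emph{Combinatorica} \textbf{44} (2024), 909--919.

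\bibitem{Let} S. Letzter, Hypergraphs with no tight cycles, arXiv:2106.12082.

\bibitem{Lin} A. D. Lin, A short proof and generalization of the rainbow cycle theorem and improved bounds for binary even-query LCCs, arXiv:2611.05034.

\bibitem{Tom} I. Tomon, Robust (rainbow) subdivisions and simplicial cycles, arXiv:2201.12309.

\end{thebibliography}

\end{document}
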